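\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
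\newcommand{\claim}[2]{\par\smallskip\noindent{\bf Claim #1}: {\sl #2}\par\noindent{\it Proof of Claim #1.} }
\newcommand{\done}{\hfill$\checkmark$\par\smallskip}

\begin{document}

\title{Coupled Dirac-harmonic maps are generically dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any closed Riemannian spin manifold of dimension at least $2$, and let $N$ be a closed manifold of sufficiently large dimension. We show that, for a $C^2$-generic metric on $N$, every continuous map $M\to N$ is a uniform limit of Dirac-harmonic maps whose underlying maps are not harmonic. In particular, every homotopy class contains infinitely many of them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Dirac-harmonic maps solve a system which couples the harmonic map equation to a Dirac equation. In most known solutions on closed manifolds the coupling term vanishes. We show here that solutions with a non-vanishing coupling term exist on every closed Riemannian spin manifold of dimension at least~$2$ and in every homotopy class, provided the target has large dimension and a generic metric.

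\subsection{Dirac-harmonic maps}
Let $(M,g)$ be a closed Riemannian spin manifold and $(N,h)$ a closed Riemannian manifold. For $f:M\to N$ and a section $\Phi$ of $\Sigma M\otimes_\R f^*TN$, Chen, Jost, Li and Wang \cite{CJLW} introduced the functional
$$L(f,\Phi)=\frac12\int_M\left(|df|^2+\la\Phi,D\Phi\ra\right)dv^M,$$
where $D$ is the Dirac operator twisted by $f^*TN$. It is a commuting variant of the action of the supersymmetric sigma model. Its critical points, the \emph{Dirac-harmonic maps}, are the solutions of
\begin{equation}\label{eq:DH}
D\Phi=0,\qquad \tau(f)=\tfrac12V_\Phi .
\end{equation}
Here $\tau(f)=\tr_g\nabla df$, and $V_\Phi$ is the curvature term recalled in \eqref{eq:V}.

\subsection{Coupled solutions}
\begin{definition}
A solution of \eqref{eq:DH} is \emph{coupled} if $\tau(f)\not\equiv0$, and \emph{uncoupled} otherwise.
\end{definition}
Ammann and Ginoux \cite{AG} obtained uncoupled solutions from a harmonic map and a non-zero index. Coupled solutions are harder to reach, since they can only occur at maps where the dimension of $\ker D$ jumps \cite{A}. Closed examples were found only recently. Their domains are tori, or products of a circle with a manifold carrying special harmonic spinors, see Section~\ref{sec.previous}.

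\subsection{Main result}
Let $\mathcal R^2(N)$ be the space of Riemannian metrics of class $C^2$ on $N$, with the $C^2$-topology. For such a metric we understand \eqref{eq:DH} for pairs of class $W^{2,q}\times W^{1,q}$ with $q>\dim M$. These pairs are smooth whenever the metric is smooth.

\begin{theorem}\label{t:main}
For every $m\ge2$ there is a number $n_0(m)$ with the following property. Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $m$, let $N$ be a closed manifold of dimension $n\ge n_0(m)$, and let $\cU\subset C^0(M,N)$ be open and non-empty. Then there is an open and dense set of metrics in $\mathcal R^2(N)$ each of which admits a coupled Dirac-harmonic map $(f,\Phi)$ such that $f$ is an embedding and $f\in\cU$.
\end{theorem}

The metric and the spin structure on $M$ are arbitrary and stay fixed. Nothing is assumed about an index or about the existence of harmonic maps. Since $C^0(M,N)$ has a countable base, we obtain:

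\begin{corollary}\label{c:main}
Let $M$ and $N$ be as above.
\begin{enumerate}[(i)]
\item For a residual set of metrics in $\mathcal R^2(N)$, the maps underlying coupled Dirac-harmonic maps are dense in $C^0(M,N)$.
\item Fix a homotopy class and $k\in\mathbb N$. For a $C^2$-open and $C^2$-dense set of smooth metrics on $N$, the class contains at least $k$ distinct maps underlying smooth coupled Dirac-harmonic maps.
\end{enumerate}
\end{corollary}

Harmonic maps behave very differently. On the $C^2$-open set of negatively curved metrics they are essentially unique in each homotopy class \cite{H}.

Our $n_0(m)$ grows exponentially in $m$, and we have not tried to make it small. We do not know whether Theorem~\ref{t:main} holds in the $C^3$-topology. Near space forms, however, smooth perturbations are enough to produce solutions.

\begin{theorem}\label{t:smooth}
Let $(N,h_0)$ be a closed manifold of constant curvature with $\dim N\ge n_0(m)$. Let $(M_i,g_i)$, $i\in\mathbb N$, be closed connected Riemannian spin manifolds of dimension $m\ge2$. Then every $C^\infty$-neighbourhood of $h_0$ contains a smooth metric for which each $(M_i,g_i)$ admits infinitely many coupled Dirac-harmonic maps with pairwise disjoint images.
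\end{theorem}

For an embedding $f$, the second equation in \eqref{eq:DH} has a tangential and a normal part. The normal part can be enforced by changing the curvature of $h$ along $f(M)$, and this change is small if the error is small compared with $|df|$. The Dirac equation and the tangential part do not react to such a change and have to be solved exactly beforehand. We therefore corrugate a given map twice.

Section~\ref{sec.previous} reviews the literature and is not needed for the proofs. Sections~\ref{sec.prelim} to~\ref{sec.kernel} provide the tools. The first corrugation (Section~\ref{sec.tang}) solves the Dirac equation and the tangential equation. The second one (Section~\ref{sec.full}) solves the full system. Section~\ref{sec.stab} makes the solution stable and completes the proof of Theorem~\ref{t:main}. Theorem~\ref{t:smooth} and some examples are treated in Section~\ref{sec.examples}.

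\section{Previously known results}\label{sec.previous}

\subsection{Uncoupled Dirac-harmonic maps}
The first examples were built from harmonic maps and twistor spinors \cite{CJLW,JMZ}. By \cite{AG}, a harmonic map with non-zero $KO$-valued index is the map part of a Dirac-harmonic map with non-zero spinor. Some cases of vanishing index are treated in \cite{JSZ}. Every Dirac-harmonic map between $2$-spheres is uncoupled \cite{Y}. Ammann \cite{A} showed that $(f,\Phi)$ is uncoupled whenever $\dim\ker D$ has a local minimum at $f$, and asked whether coupled solutions with closed domain exist at all.

\subsection{Coupled Dirac-harmonic maps}
Non-compact examples appear in \cite{JMZ,AG2}. Ammann's question was answered in 2026, independently by B\'ek\'esi \cite{B} and by Jost and Zhu \cite{JZ1}. B\'ek\'esi's domains are products $S^1\times M'$, where $M'$ carries harmonic spinors subject to a pointwise norm condition. This includes flat tori. Jost and Zhu map any spin $2$-torus into any closed non-flat surface, and into targets containing suitable totally geodesic surfaces. They also note that such a surface can be inserted into any target by a local change of metric, which need not be small. In \cite{JZ2} they determine the homotopy classes of maps from a $2$-torus to a closed oriented surface which contain coupled solutions. These results allow low-dimensional targets with prescribed metrics and are not contained in ours. They do not cover surfaces of higher genus or simply connected domains.

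\subsection{Origin of the methods}
Corrugations go back to Nash \cite{N1}. Our second corrugation follows small circular orbits of the magnetic equation which Chen, Jost, Sun and Zhu \cite{CJSZ} derived for one-dimensional domains. That equation also underlies \cite{B,JZ1}, and \cite{JZ1} uses parallel twisted spinors. Our model spinor identifies the spinor bundle with a subbundle of $f^*TN$, in the spirit of the standard embedding of string theory. The passage from a closing statement to generic density follows Pugh \cite{P}. Section~\ref{sec.stab} is modelled on bumpy metric theorems such as \cite{W,Mo}.

\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Notation and conventions}
All objects are smooth unless stated otherwise. We write $(e_j)$ for a local orthonormal frame of $M$, taken synchronous at the point where we differentiate, and put $f_j=df(e_j)$. Curvature is $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

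We regard the complex spinor bundle as a Euclidean bundle $\Sigma$ of rank $r=2^{[m/2]+1}$. Clifford multiplication by $e_j$ is a skew endomorphism $\gamma_j$. Let $E$ be a Euclidean bundle with a metric connection. We identify $\Sigma\otimes_\R E$ with $\mathrm{Hom}_\R(\Sigma,E)$, with scalar product $\la\Phi,\Psi\ra=\tr(\Phi^*\Psi)$. Then
$$e_j\cdot\Phi=-\Phi\gamma_j,\qquad D\Phi=-\sum_j(\nabla_j\Phi)\gamma_j .$$
Put $\theta_j=\Phi\gamma_j\Phi^*\in\so(E)$, so that $\la e_j\cdot A\Phi,\Phi\ra=\la A,\theta_j\ra$ for $A\in\so(E)$. For an $\so(E)$-valued $1$-form $b$ we write $b\cdot\Phi=\sum_je_j\cdot b(e_j)\Phi$. For $E=f^*TN$ the curvature term is \cite[Prop.~5.1]{AG}
\begin{equation}\label{eq:V}
h(V_\Phi,Y)=\sum_j\omega_j(Y,f_j),\qquad \omega_j(Y,Y')=\la R_{Y,Y'},\theta_j\ra .
\end{equation}
It is quadratic in $\Phi$. So it suffices to solve $D\Phi=0$ and $V_\Phi=t^{-1}\tau(f)$ for some $t>0$, and then to multiply $\Phi$ by $\sqrt{2t}$.

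For a vector field $Y$ along $f$, let $Y^\top$ be the $1$-form $h(Y,df(\cdot))$. If $f$ is an embedding, $Y^\perp$ denotes the normal part of $Y$.

\begin{definition}
A pair $(f,\Phi)$ is \emph{regular} if $f$ is an embedding and $df\oplus\Phi:TM\oplus\Sigma\to f^*TN$ is injective on every fibre.
\end{definition}

We fix the H\"older exponent $\eta=1/10$. A family of sections over $M$, depending on a large parameter $\nu$, is $\cO(\nu^{-b})$ if its $C^j$-norm is $O(\nu^{j-b})$ for every $j\ge0$. Its $C^{j,\eta}$-norm is then $O(\nu^{j+\eta-b})$.

\subsection{The stress tensor}
For any map one has the classical identity
\begin{equation}\label{eq:stressmap}
\tau(f)^\top=\dv\left(f^*h-\tfrac12|df|^2g\right).
\end{equation}
We need its spinorial counterpart. Let $F$ be the curvature of $E$, and let $T$ be the symmetric part of $T'_{ij}=\la e_j\cdot\nabla_i\Phi,\Phi\ra$.

\begin{lemma}\label{l:stress}
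Assume $D\Phi=0$.
\begin{enumerate}[(i)]
\item We have $\sum_j\nabla_j\theta_j=0$, $\tr T=0$ and $\sum_j\la F_{ij},\theta_j\ra=-(\dv T)_i$. For $E=f^*TN$ the last identity reads $V_\Phi^\top=-\dv T$.
\item Let $Z:E\to\Sigma$ satisfy $Z\Phi=\id$, and let $S$ be a trace-free symmetric $2$-tensor on $M$. Put $\beta_S(e_i)=\sum_jS_{ij}Z^*\gamma_jZ$. Then $\Phi$ is harmonic for $\nabla+\beta_S$, and $T$ is replaced by $T+rS$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two identities in (i) are immediate. Commuting derivatives gives $\sum_j\nabla_jT'_{ij}=\sum_j\la e_j\cdot F_{ji}\Phi,\Phi\ra$. Here the curvature of $\Sigma$ contributes a multiple of $\la\mathrm{Ric}(e_i)\cdot\Phi,\Phi\ra=0$. Consider the $3$-form with components $\Xi_{ijk}=\la e_i\cdot e_j\cdot e_k\cdot\Phi,\Phi\ra$ for distinct $i,j,k$. It satisfies $\sum_k\nabla_k\Xi_{ijk}=-2(T'_{ij}-T'_{ji})$. So the skew part of $T'$ is coexact and has no divergence. This proves (i).

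For (ii) we compute $\beta_S\cdot\Phi=-Z^*\sum S_{ij}\gamma_j\gamma_i=0$ and $\la Z^*\gamma_kZ,\theta_j\ra=r\delta_{jk}$.
\end{proof}

\subsection{Symmetries of the spinor}
Call $U\in\mathrm{End}(\Sigma)$ \emph{admissible} if all $\gamma_jU^*$ are symmetric, that is, if $U\gamma_j+\gamma_jU^*=0$. Let $\fg$ be the space of admissible sections $U$ with $\sum_j\nabla_j(\gamma_jU^*)=0$.

\begin{lemma}\label{l:sym}
\begin{enumerate}[(i)]
\item If $U$ is admissible, then $\la e_j\cdot A\Phi,\Phi U\ra=0$ for all $j$ and all $A\in\so(E)$. Conversely, if $\Phi$ is injective, every $\Psi$ which is pointwise orthogonal to all $e_j\cdot A\Phi$ has the form $\Phi U$ with $U$ admissible.
\item If $D\Phi=0$ and $U$ is admissible, then $D(\Phi U)=\Phi\sum_j\nabla_j(\gamma_jU^*)$.
\item If $U\in\fg$, then $\int_M\la D\Phi,\Phi U\ra=0$ for every metric connection and every $\Phi$.
\end{enumerate}
\end{lemma}

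\begin{proof}
We have $\la e_j\cdot A\Phi,\Psi\ra=-\tr(A\Phi\gamma_j\Psi^*)$. This vanishes for all $A$ if and only if $\Phi\gamma_j\Psi^*=-\Psi\gamma_j\Phi^*$. For injective $\Phi$, this equation forces the range of $\Psi$ into that of $\Phi$, and (i) follows. Part (ii) follows from $D(\Phi U)=\sum_j\nabla_j(\Phi\gamma_jU^*)$. Finally, $\la D\Phi,\Phi U\ra=-\frac12\sum_j\tr(\nabla_j(\Phi^*\Phi)\gamma_jU^*)$ is a divergence when $U\in\fg$.
\end{proof}

\section{Changing the target metric}\label{sec.metric}

\subsection{Changing the connection}
Let $k$ be a symmetric $2$-tensor on $N$ which vanishes at the points of a submanifold $P$. For $X\in TP$, the Koszul formula gives
\begin{equation}\label{eq:koszul}
2h\big((\nabla^{h+k}_X-\nabla^h_X)Y,Y'\big)=(\nabla_Yk)(X,Y')-(\nabla_{Y'}k)(X,Y).
\end{equation}
A \emph{normal form} on $P$ is a $1$-form $\beta$ on $P$ with values in those $2$-forms on $TN|_P$ which vanish when one argument is tangent to $P$. Given a metric, we view its values as skew endomorphisms of the normal bundle $T^\perp P$, extended by zero.

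\begin{lemma}\label{l:conn}
Fix a reference metric on $N$, a submanifold $P$ and a compact set $P_0\subset P$. For every normal form $\beta$ supported in $P_0$ there is a symmetric $2$-tensor $k_\beta$ on $N$, vanishing on $P$, with
$$\|k_\beta\|_{C^2}\le c_n\|\nabla\beta\|_\infty+C_P\|\beta\|_\infty ,$$
such that $\nabla^{h+k_\beta}=\nabla^h+\beta$ on $TN|_P$ whenever $h$ and $h+k_\beta$ are metrics. The constant $c_n$ depends only on $n$, and $C_P$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
Extend $\beta$ to all $X\in TN|_P$ by orthogonal projection for the reference metric. By Appendix~\ref{app} there is a tensor $k_\beta$ with the stated bound which vanishes on $P$ and satisfies
$$(\nabla_Yk_\beta)(X,Y')=\beta(X)(Y,Y')+\beta(Y')(Y,X)$$
there. Now apply \eqref{eq:koszul}.
\end{proof}

Since $\beta$ annihilates $TP$, adding $k_\beta$ does not change the tension of maps into $P$.

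\subsection{Changing the curvature}
Let $f$ be an embedding, and let $A,B$ be symmetric endomorphisms of $f^*TN$ with $A\,df=0$. Extend $B$ to a bilinear form $\tilde B$ on $N$. Let $y$ be the normal coordinate on a tubular neighbourhood of $f(M)$, and let $\chi$ be a cut-off function equal to $1$ near $0$. For small $\rho>0$ put
$$k_{A,B}=\tfrac12\chi(|y|/\rho)\,h(Ay,y)\,\tilde B .$$
Along $f(M)$ we have $k_{A,B}=0$, $\nabla k_{A,B}=0$ and $\nabla^2k_{A,B}=A\otimes B$. Hence $\tau(f)$ and $D$ are unchanged when $k_{A,B}$ is added to $h$. The quantity $h(R_{X,f_j}Y,Y')$ changes by
$$\tfrac12\big(h(AX,Y)h(Bf_j,Y')-h(AX,Y')h(Bf_j,Y)\big).$$
By \eqref{eq:V},
\begin{equation}\label{eq:dV}
V_\Phi\ \text{ changes by }\ -A\,\Theta(B),\qquad\text{where }\ \Theta(B)=\sum_j\theta_jBf_j .
\end{equation}
For finite sums these changes add up. Moreover,
$$\limsup_{\rho\to0}\Big\|\sum_i k_{A_i,B_i}\Big\|_{C^2}\le c\,\sup_M\sum_i|A_i||B_i|,$$
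where $c$ is uniform for metrics $h$ that are $C^0$-close to the reference metric.

\begin{lemma}\label{l:normal}
Let $(f,\Phi)$ be regular, and let $\Lambda,K>0$ be such that all singular values of $\Lambda^{-1}df\oplus\Phi$ lie in $[1/K,K]$. For every normal vector field $e$ along $f$ there is a tensor $k$, vanishing to first order along $f(M)$ and supported in any given neighbourhood of $f(M)$, which changes $V_\Phi$ by $e$. It satisfies $\|k\|_{C^2}\le C(K)\Lambda^{-1}\|e\|_\infty$.
\end{lemma}

\begin{proof}
Locally choose a unit spinor $\varphi$ and a normal field $b$ with $\Phi^*b=\varphi$ and $|b|\le C$. Choose a symmetric $B$ with $Bf_j=\delta_{1j}b$ and $|B|\le C/\Lambda$. Then $\Theta(B)=\Phi\gamma_1\varphi$ has a normal part of length at least $1/C$. So there is a symmetric $A$ with $A\,df=0$, $|A|\le C|e|$ and $-A\Theta(B)=e$. Multiply the local endomorphisms $A$ by a partition of unity and add the tensors $k_{A,B}$.
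\end{proof}

\section{Persistence of harmonic spinors}\label{sec.kernel}

Let $\Phi_*:\Sigma\to E$ be injective and harmonic for a metric connection $\nabla^0$. Let $b_1,\dots,b_l$ be $\so(E)$-valued $1$-forms, and let $D_s$ be the Dirac operator of $\nabla^0+\sum s_ib_i$.

\begin{definition}
The forms $b_i$ \emph{control} $\Phi_*$ if every $\Psi\in\ker D_0$ which is $L^2$-orthogonal to all $b_i\cdot\Phi_*$ lies in $\Phi_*\fg$.
\end{definition}

\begin{lemma}\label{l:persist}
Assume that the $b_i$ control $\Phi_*$. Let $D_{\nu,s}$ be Dirac operators of metric connections on $E$, depending smoothly on $s$ near $0$. Let $G_\nu=\cO(\nu^{-1})$ be endomorphisms of $\Sigma\otimes E$. Suppose that the operators $R_{\nu,s}=D_{\nu,s}(1+G_\nu)-D_s$ from $C^{1,\eta}$ to $C^{0,\eta}$ satisfy
$$\|R_{\nu,0}\|=O(\nu^{\eta-1}),\qquad \sup_s\|\partial_sR_{\nu,s}\|\to0 .$$
Then for large $\nu$ there are $s_\nu$ and a smooth $\psi_\nu$ with $|s_\nu|+\|\psi_\nu\|_{C^{1,\eta}}=O(\nu^{\eta-1})$ such that $\Phi_\nu=(1+G_\nu)(\Phi_*+\psi_\nu)$ lies in $\ker D_{\nu,s_\nu}$. If the data depend continuously on a further parameter, with uniform bounds, then so does $s_\nu$.
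\end{lemma}

\begin{proof}
By Lemma~\ref{l:sym}(ii), $\fg$ has finite dimension. The control hypothesis shows that the Fredholm operator
$$\mathcal L(s,\psi,U)=D_0\psi+\sum s_ib_i\cdot\Phi_*-\Phi_*U$$
maps $\R^l\times C^{1,\eta}\times\fg$ onto $C^{0,\eta}$. The equation
$$D_{\nu,s}(1+G_\nu)(\Phi_*+\psi)=\Phi_*U$$
has the form $\mathcal L+\mathcal N=0$ with $\mathcal N=\sum s_ib_i\cdot\psi+R_{\nu,s}(\Phi_*+\psi)$. We have $\mathcal N(0)=O(\nu^{\eta-1})$, and $\mathcal N$ has a small Lipschitz constant on a small ball when $\nu$ is large. The contraction principle, applied on a complement of $\ker\mathcal L$, gives a solution of size $O(\nu^{\eta-1})$. It depends continuously on parameters and is smooth by elliptic regularity.

Lemma~\ref{l:sym}(iii) now gives $\int\la\Phi_*U,\Phi_\nu U\ra=0$. Since $\Phi_*$ is injective and $\Phi_\nu\to\Phi_*$ uniformly, we conclude that $U=0$.
\end{proof}

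\begin{lemma}\label{l:control}
Let $(f,\Phi)$ be regular with $D\Phi=0$. There are tensors $k_1,\dots,k_l$ vanishing on $f(M)$ such that the changes of the connection on $f^*TN$ given by \eqref{eq:koszul} control $\Phi$.
\end{lemma}

\begin{proof}
As $\ker D$ has finite dimension, we may assume that $\Psi\in\ker D$ is orthogonal to $b\cdot\Phi$ for \emph{all} changes $b$ arising in this way. These are closed under multiplication by functions, so the orthogonality holds pointwise.

By Lemma~\ref{l:conn} they include all $1$-forms with values in the skew endomorphisms of the normal bundle. Lemma~\ref{l:sym}(i), applied to the normal parts of $\Phi$ and $\Psi$, gives $\Psi=\Phi U+\Psi'$ with $U$ admissible and $\Psi'$ tangent to $f(M)$. By the same lemma, $\Psi'$ is still orthogonal to all $b\cdot\Phi$.

Now take $k$ with $\nabla k=w^\flat\otimes v^\flat\otimes v^\flat$ along $f(M)$, where $w$ is normal and $v$ is tangent. Then $2\la b\cdot\Phi,\Psi'\ra=\la v^\top\cdot\Phi^*w,\Psi'^*v\ra$. As $\Phi^*w$ is an arbitrary spinor, $\Psi'=0$. Finally $U\in\fg$ by Lemma~\ref{l:sym}(ii).
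\end{proof}

\section{The tangential equation}\label{sec.tang}

\begin{proposition}\label{p:tang}
Put $p=7m+3$ and assume $n\ge(r+m+2)p^2$. Let $h_0$ be a metric on $N$, and let $\cU\subset C^0(M,N)$ be open and non-empty. There are metrics arbitrarily $C^2$-close to $h_0$ which admit a regular pair $(f,\Phi)$ with $f\in\cU$, $D\Phi=0$ and $V_\Phi^\top=0$.
\end{proposition}

\begin{proof}
We choose in turn a submanifold $P$, a small $\ep$, a large $\kappa$ and a large $\nu$.

Let $B\subset(\R^3)^{2m+1}$ be the unit ball, with coordinates $y=(y_\alpha)$. By jet transversality there is an embedding $M\times\bar B\to N$ whose restriction to $M=M\times\{0\}$ lies in $\cU$ and which is \emph{free}. This means that its first and second covariant derivatives are linearly independent at each point. We identify $P=M\times B$, which has dimension $p$, with its image. Let $\pi:P\to M$ be the projection and $\II$ the second fundamental form of $P$. Put $E=TN|_M$ and $F=T^\perp P|_M$.

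\claim{A}{There is an isometric embedding $Q:\Sigma\to F$ whose range $W$ is orthogonal to the values of $\II$, and which satisfies $|Q^*R_{X,X'}Q|\le\ep$ for all unit vectors $X,X'\in TP|_M$.}
The bundle $\Sigma$ embeds isometrically in the trivial bundle of rank $r+m$. So it suffices to find orthonormal sections $q_1,\dots,q_{r+m}$ of $F$, orthogonal to the values of $\II$, for which all $\la R_{X,X'}q_a,q_l\ra$ are as small as we wish.

Suppose that $q_1,\dots,q_{l-1}$ have been found. Let $F_l\subset F$ be the orthogonal complement of these sections and of the values of $\II$. Projecting the vectors $R_{X,X'}q_a$ to $F_l$ defines a bundle map $\Lambda^2TP|_M\otimes\R^{l-1}\to F_l$. The rank of the target exceeds that of the source by more than $m$. Hence this map can be approximated by an injective one, and the orthogonal complement of the range of the latter has a unit section $q_l$.
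\done

Identify $T^\perp P$ with $\pi^*F$ by parallel transport along the rays $t\mapsto(x,ty)$. In this way $Q$ and all $\so(F)$-valued forms on $M$ extend to $P$. The normal connection becomes $\pi^*\nabla^F+\Gamma^\perp$. The form $\Gamma^\perp$ vanishes at the points of $M$, and its first derivative there is linear in the normal curvature. By Claim~A and the Ricci equation, the derivative of $Q^*\Gamma^\perp Q$ along $M$ is at most $C\ep$, where $C$ depends only on $P$ and $h_0$. Cutting off $-QQ^*\Gamma^\perp QQ^*$ close to $M$, we obtain a normal form $\beta_0$ with $\|\beta_0\|_{C^1}\le C\ep$.

Since $Q$ is isometric, there is an $\so(F)$-valued $1$-form $b$ on $M$ with $\nabla^FQ+bQ=0$. The connection $\hat\nabla=\nabla+\pi^*b+\beta_0$ on $TN|_P$ then satisfies
\begin{equation}\label{eq:hat}
Q^*\hat\nabla Q=0\ \text{ near }M,\qquad \hat\nabla Q=0\ \text{ at the points of }M .
\end{equation}
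Let $\nabla^0$ be its restriction to $E$. Then $Q$ is a $\nabla^0$-parallel spinor. The form $b$ is not small, and the corrugation will serve to generate it.

\claim{B}{Finitely many $\so(F)$-valued $1$-forms $b_i$ control $Q$.}
Let $\Psi\in\ker D_0$ be orthogonal to $b'\cdot Q$ for all such forms $b'$. Lemma~\ref{l:sym}(i) gives $\Psi=QU+\sum_A\psi_A\otimes\partial_A$. Here $U$ is admissible and $(\partial_A)$ is a frame of $TP|_M$ which begins with $e_1,\dots,e_m$. By Lemma~\ref{l:sym}(ii), the component of $D_0\Psi=0$ in the span of the values of $\II$ reads $\sum_{j,A}\gamma_j\psi_A\otimes\II(e_j,\partial_A)=0$. Since $P$ is free, we may compare coefficients. Those of $\II(e_j,e_j)$, and of $\II(e_1,\partial_A)$ for $A>m$, show that all $\psi_A$ vanish. Hence $U\in\fg$.
\done

We now define the corrugation. Choose an embedding $(\phi_\alpha):M\to\R^{2m+1}$. There are functions $\chi_\alpha$ supported in $\{d\phi_\alpha\ne0\}$ and vector fields $X_\alpha$ supported in the interior of $\{\chi_\alpha=1\}$ such that $\sum d\phi_\alpha\otimes X_\alpha=\id$. Multiply the $\phi_\alpha$ by rapidly increasing constants and adjust the $X_\alpha$ accordingly. We may then assume that
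\begin{equation}\label{eq:nonres}
\sum l_\alpha\,d\phi_\alpha\ne0\ \text{ on }\bigcap_{l_\alpha\ne0}\supp\chi_\alpha\quad\text{for integers with }0<\max|l_\alpha|\le15 .
\end{equation}
The curve $c(\vartheta)=(\cos\vartheta,\sin3\vartheta,\sin5\vartheta)$ is an embedded circle in $\R^3$. Put $a=(\kappa/\nu)^{1/2}$ and
$$f_\nu(x)=(x,y(x))\in P,\qquad y_\alpha(x)=a\,\chi_\alpha(x)\,c(\nu\phi_\alpha(x)).$$
For large $\nu$ this is an embedding in $\cU$. Put $\nabla^{\nu,s}=f_\nu^*\hat\nabla+\sum s_ib_i$.

\claim{C}{There are $s_\nu\to0$ and $\nabla^{\nu,s_\nu}$-harmonic spinors $\Phi_\nu$ such that $Q^*\Phi_\nu$ is bounded in $C^1$ and tends uniformly to $\id$. Their stress tensors satisfy $\|T\|_{C^0}\to0$ and $\|T\|_{C^1}=O(\nu^{2\eta})$.}
Project $\hat\nabla$ to the summands of $W\oplus W^\perp$, and identify $TN|_P$ with $\pi^*E$ by radial parallel transport for the projected connection. By \eqref{eq:hat}, $Q$ is independent of $y$ in this identification. Moreover $\hat\nabla=\pi^*\nabla^0+\Gamma$, where $\Gamma$ vanishes at the points of $M$ and $Q^*\Gamma Q=0$ near $M$.

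Expand $\Gamma$ in powers of $y$. Only terms of the types $y\,dx$, $y\,dy$, $y^2dy$ contribute more than $\cO(\nu^{-1})$ to $f_\nu^*\Gamma$. Up to $\cO(\nu^{-1})$, these contributions are trigonometric polynomials in the angles $\nu\phi_\alpha$ without constant term. For $y\,dx$ and $y^2dy$ this holds because $c(\vartheta+\pi)=-c(\vartheta)$. For $y\,dy$ it holds because $c$ has mean zero and $\int c_i\,dc_j=0$ for all $i,j$. Thus
$$\nabla^{\nu,s}=\nabla^0+\mathcal A+\cO(\nu^{-1})+\sum s_i\big(b_i+\cO(\nu^{-1/2})\big).$$
Here $\mathcal A$ is a finite sum of terms $B'\cos(\nu\varphi-\vartheta_0)$. In each term, $\varphi=\sum l_\alpha\phi_\alpha$ is as in \eqref{eq:nonres}, and $B'$ is an $\so(E)$-valued $1$-form which is supported in the set given there, is bounded in every $C^j$, and satisfies $Q^*B'Q=0$.

Let $G_\nu$ be the sum of the corresponding endomorphisms
$$\Psi\longmapsto\nu^{-1}\sin(\nu\varphi-\vartheta_0)\,|d\varphi|^{-2}\,d\varphi\cdot(B'\cdot\Psi).$$
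Then $G_\nu=\cO(\nu^{-1})$ and $\sum e_j\cdot\nabla^0_jG_\nu=-\mathcal A\cdot{}+\cO(\nu^{-1})$. Hence the operator $R_{\nu,s}$ of Lemma~\ref{l:persist} has coefficients $\cO(\nu^{-1})+\sum s_i\cO(\nu^{-1/2})$, and that lemma provides $s_\nu$, $\psi_\nu$ and $\Phi_\nu$.

We have $D_0\psi_\nu=-(R_{\nu,s_\nu}+\sum s_{\nu,i}b_i\cdot{})(Q+\psi_\nu)$. The first order operator on the right has coefficients $\cO(\nu^{\eta-1})$. The Schauder estimate therefore yields $\|\psi_\nu\|_{C^{2,\eta}}=O(\nu^{2\eta})$. It follows that $\Phi_\nu$ is bounded in $C^1$, that $|\Phi_\nu-Q|=O(\nu^{\eta-1})$, and that
$$\nabla^{\nu,s_\nu}\Phi_\nu=H+H',\qquad H=\mathcal AQ+\nabla^0(G_\nu Q)=\cO(1),$$
with $|H'|=O(\nu^{\eta-1})$ and $|\nabla H'|=O(\nu^{2\eta})$. The term $H$ takes values in $W^\perp$. Consequently
$$T'_{ij}=\la e_j\cdot H_i,\Phi_\nu-Q\ra+\la e_j\cdot H'_i,\Phi_\nu\ra ,$$
and the estimates for $T$ follow.
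\done

Apply Lemma~\ref{l:stress}(ii) with $Z=(Q^*\Phi_\nu)^{-1}Q^*$ and $S=-T/r$. The form $\beta_S$ takes values in $\so(W)$. Hence $b_\nu=b+\sum s_{\nu,i}b_i+\beta_S$ is an $\so(F)$-valued form, and for the connection $f_\nu^*(\nabla+\beta_0)+b_\nu$ the spinor $\Phi_\nu$ is harmonic with zero stress tensor. We have $\|b_\nu\|_{C^0}\le\|b\|_{C^0}+o(1)$ and $\|b_\nu\|_{C^1}=O(\nu^{2\eta})$.

It remains to generate $b_\nu$ by a small change of metric. Choose a compactly supported $1$-form $\zeta$ on $\R^3$ with $c^*\zeta=d\vartheta$, and a fixed cut-off function $\chi$ on $B$ equal to $1$ near $0$. The normal form
$$\beta_\nu=\nu^{-1}\chi(y)\sum_\alpha b_\nu(X_\alpha)\,(y_\alpha/a)^*\zeta$$
satisfies $f_\nu^*\beta_\nu=b_\nu$. Since $\nu a^2=\kappa$ and $\nu a=(\kappa\nu)^{1/2}$, we get $\|\beta_\nu\|_{C^1}\le C_Q/\kappa+o(1)$, where $C_Q$ is independent of $\kappa$ and $\nu$.

By Lemma~\ref{l:conn}, the metric $h_0+k_{\beta_0+\beta_\nu}$ is as $C^2$-close to $h_0$ as we wish. It gives $D\Phi_\nu=0$, and $V_{\Phi_\nu}^\top=0$ by Lemma~\ref{l:stress}(i). The pair $(f_\nu,\Phi_\nu)$ is regular because $Q^*df_\nu=0$ and $Q^*\Phi_\nu$ is invertible.
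\end{proof}

\section{The full system}\label{sec.full}

\begin{proposition}\label{p:full}
Put $K_0=m+r+2m\,10^m$ and assume $[n/2]\ge16K_0^3$. Let $(f_0,\Phi_0)$ be a regular pair for a metric $h$, with $D\Phi_0=0$ and $V_{\Phi_0}^\top=0$. There are metrics arbitrarily $C^2$-close to $h$ which admit a regular Dirac-harmonic map $(f,\Phi)$ such that $f$ is arbitrarily $C^0$-close to $f_0$ and $\tau(f)^\perp$ has no zero.
\end{proposition}

\begin{proof}
We choose in turn a small $\ep$, a finite family of waves, a large slope $\Lambda$ and a large frequency $\nu$. Constants $C$ depend only on $g,h,f_0,\Phi_0$. Constants $C'$ may also depend on $\ep$ and on the waves. The symbols $\cO$ and $o$ refer to $\nu\to\infty$ with everything else fixed.

Put $E=f_0^*TN$ and $H=df_0(TM)\oplus\Phi_0(\Sigma)$. Let $\omega_j$ be the forms \eqref{eq:V} of $(f_0,\Phi_0)$, and write $\omega_\xi=\sum\xi(e_j)\omega_j$ for a covector $\xi$.

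\claim{A}{There are balls $B_i\subset M$ and functions $\chi_i$ supported in $B_i$ with $\sum\chi_i^2=1$, and on each $B_i$ there are $m$ waves $\alpha$. A wave consists of a function $\phi_\alpha$, a constant $\mu_\alpha>0$ and orthonormal sections $u_\alpha,v_\alpha$ of $E$. Let $\Pi_\alpha$ be their span and $J_\alpha$ the rotation of $\Pi_\alpha$ taking $u_\alpha$ to $v_\alpha$. At every point, the waves defined there have the following properties.
\begin{enumerate}[(a)]
\item The $d\phi_\alpha$ belonging to one ball have Gram matrix within $1/2$ of the identity. Any two of the lines $\R\,d\phi_\alpha$ make an angle of at least $1/C$.
\item The $u_\alpha,v_\alpha$, together with an orthonormal basis of $H$, have Gram matrix within $1/2$ of the identity.
\item The form $d_\alpha(Y,w)=\mu_\alpha|d\phi_\alpha|^2h(Y,J_\alpha w)-\omega_{d\phi_\alpha}(Y,w)$ on $E\times\Pi_\alpha$ has operator norm at most $2\ep$.
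\end{enumerate}}
Take balls of radius $2\delta$ around the points $x_i$ of a maximal $\delta$-separated set. For small $\delta$, each ball meets at most $10^m$ of them. We treat the balls one after the other, comparing data at nearby points by parallel transport.

At $x_i$ choose an orthonormal basis of covectors $\xi_\alpha$ whose angles with the lines already chosen on neighbouring balls are bounded below by a positive constant depending only on $m$. This is possible because $m\ge2$.

The skew form $\omega_{\xi_\alpha}$ has $[n/2]$ mutually orthogonal invariant planes. Consider an orthonormal basis of $H$ together with all vectors $u,v$ already chosen on $B_i$ and its neighbours. These are at most $K_0$ unit vectors. By Bessel's inequality, on one of the planes their projections have squared lengths summing to at most $K_0/[n/2]\le(4K_0)^{-2}$. Call this plane $\Pi_\alpha$. Choose an orthonormal basis $u_\alpha,v_\alpha$ of it such that $\omega_{\xi_\alpha}(\cdot,w)=\mu\,h(\cdot,J_\alpha w)$ for $w\in\Pi_\alpha$, with $\mu\ge0$. Put $\mu_\alpha=\mu+\ep$.

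Extend $u_\alpha,v_\alpha$ by radial parallel transport, and let $\phi_\alpha$ be linear in normal coordinates with $d\phi_\alpha(x_i)=\xi_\alpha$. Then (a), (b) and (c) hold for small $\delta$.
\done

Write $\chi_\alpha=\chi_i$ if $\alpha$ belongs to $B_i$. We need the following linear data. Conditions involving $\Pi_\alpha$ in the first two items are imposed over $\supp\chi_\alpha$.
\begin{itemize}
\item Bundle maps $Z:E\to\Sigma$ and $Z_0:E\to TM$ of norm at most $C$ which annihilate all $\Pi_\alpha$ and satisfy $Z\Phi_0=\id$, $Z\,df_0=0$ and $Z_0\,df_0=\id$.
\item Skew forms $\omega'_\xi$ on $E$, linear in $\xi$ and of norm at most $C\ep|\xi|$, which vanish on $df_0(TM)\times df_0(TM)$ and satisfy $\omega'_{d\phi_\alpha}=d_\alpha$ on $E\times\Pi_\alpha$.
\item Over the ball of $\alpha$, a projection $p_\alpha:E\to\Pi_\alpha$ which annihilates $H$, and annihilates $\Pi_{\alpha'}$ over $\supp\chi_{\alpha'}$ for $\alpha'\ne\alpha$.
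\end{itemize}
All these conditions are affine, so by a partition of unity it suffices to satisfy them locally. For $Z$, $Z_0$ and $p_\alpha$ this follows from (b). For $\omega'$, use a frame adapted to $H$ and the planes $\Pi_\alpha$. Each matrix entry of $\omega'_\xi$ is a linear function of $\xi$ which is prescribed on at most two covectors, so (a) and (c) apply. We write $\omega'_j$ for $\xi=e_j^\flat$.

The bundle $\mathcal K=\ker Z\cap\ker Z_0$ is a complement of $df_0(TM)$ in $\ker Z$. Let $P\subset N$ be the image under the exponential map of a small disc bundle in $\mathcal K$. Let $\pi:P\to M$ be the projection and $y$ the tautological section of $\pi^*\mathcal K\subset\pi^*E$. Along $M$ we have $TP=\ker Z$. Extend $Z$ to a map $TN|_P\to\pi^*\Sigma$ with kernel $TP$.

We now define the corrugation. Let $\mathcal D$ be the finite-dimensional space of divergences of conformal Killing fields of $M$. Let $\mathcal B\subset\mathcal D$ be a closed $L^2$-ball around $0$ on which $\|\lambda\|_\infty\le1/2$. For $\lambda\in\mathcal B$ put
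$$a_\alpha=\chi_\alpha\,(1+\lambda)^{1/2}\Big(\sum_{\alpha'}\chi_{\alpha'}^2|d\phi_{\alpha'}|^2\Big)^{-1/2},$$
$$c_\alpha=\cos(\nu\mu_\alpha\phi_\alpha)u_\alpha+\sin(\nu\mu_\alpha\phi_\alpha)v_\alpha,\qquad \dot c_\alpha=J_\alpha c_\alpha ,$$
$$f=\exp_{f_0}\Big(\frac\Lambda\nu\sum_\alpha\frac{a_\alpha}{\mu_\alpha}c_\alpha\Big):M\to P .$$
This is an embedding, since $\pi\circ f=\id$. All estimates below are uniform in $\lambda$.

Next we change the connection along $P$. Define $V_*$ by $h(V_*,Y)=\sum_j(\omega_j+\omega'_j)(Y,df_0(e_j))$, and put $\ell=h(V_*,y)$. By hypothesis $V_*$ is orthogonal to $df_0(TM)$. By (a) there are vector fields $X_\alpha$, supported in the respective balls, with $\sum a_\alpha^2\,d\phi_\alpha\otimes X_\alpha=\id$. Consider the following $1$-forms on $P$:
\begin{align*}
\sigma'_j&=\tfrac12\omega'_j(y,\nabla y)+\omega'_j(y,df_0\circ d\pi),\\
\zeta_j&=\frac{\nu}{\Lambda^2}\sum_\alpha\mu_\alpha\,g(X_\alpha,e_j)\,h(J_\alpha p_\alpha y,p_\alpha\nabla y),\qquad
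\sigma''_j=-\frac{\ell\,\zeta_j}{m-1}.
\end{align*}
At the points of $M$ we have $\sigma'_j=0$, $|\nabla\sigma'_j|\le C\ep$ and $d\sigma'_j=\omega'_j|_{TP}$. Also
\begin{equation}\label{eq:zeta}
f^*\zeta_j=e_j^\flat+\cO(\nu^{-1}),\qquad f^*\ell=\cO(\nu^{-1}).
\end{equation}
Cut off $\sigma'$ at a small radius $|y|\sim\rho$ independent of $\Lambda$ and $\nu$. Cut off $\sigma''$ at radius $C'\Lambda/\nu$, outside the image of $f$. Then $|\sigma''|\le C'/\nu$ and $|\nabla\sigma''|\le C'/\Lambda$. Put
$$\beta=\frac1r\sum_j(\sigma'_j+\sigma''_j)\,Z^*\gamma_jZ .$$
If $\rho$ is small enough, Lemma~\ref{l:conn} gives
\begin{equation}\label{eq:cost}
\|k_\beta\|_{C^2}\le C\ep+C'/\Lambda+o(1).
\end{equation}

Let $h_s=h+\sum s_ik_i$, with the $k_i$ from Lemma~\ref{l:control} for $(f_0,\Phi_0)$. Identify $f^*TN$ with $E$ by $h_s$-parallel transport along the rays $t\mapsto\exp(ty)$. For the metric $h_s+k_\beta$ we then have
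\begin{equation}\label{eq:df}
\begin{aligned}
df&=df_0+\Lambda\sum a_\alpha\,d\phi_\alpha\otimes\dot c_\alpha+\cO(\nu^{-1}),\\
\nu^{-1}\tau(f)&=\Lambda\sum a_\alpha\mu_\alpha|d\phi_\alpha|^2J_\alpha\dot c_\alpha+\cO(\nu^{-1}).
\end{aligned}
\end{equation}
The induced connection on $f^*TN$ differs from $f_0^*\nabla^{h_s}$ by $\cO(\nu^{-1})$, and the same holds for their $s$-derivatives. Lemma~\ref{l:persist} with $G_\nu=0$ yields $s=s_\nu(\lambda)$ and a harmonic spinor $\Phi$ along $f$ with
$$|s|+\|\Phi-\Phi_0\|_{C^{1,\eta}}=O(\nu^{\eta-1}).$$
The next two claims refer to the metric $h_s+k_\beta$ for this value of $s$.

\claim{B}{The $1$-form $V_\Phi^\top-\nu^{-1}\tau(f)^\top$ tends to $0$ in $C^{0,\eta}$.}
We write $\simeq$ for equality up to terms tending to $0$ in $C^{0,\eta}$. The curvature of $f^*TN$ is the pull-back of the curvature of $h_s$, plus $d^\nabla(f^*\beta)$, plus a quadratic term in $f^*\beta$. Both $f^*\sigma'$ and $f^*\sigma''$ are $\cO(\nu^{-1})$. Moreover $\la Z^*\gamma_kZ,\theta_j\ra-r\delta_{jk}$ has $C^{0,\eta}$-norm $O(\nu^{\eta-1})$. Hence
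$$V_\Phi^\top(e_i)\simeq\sum_j\big(\omega_j(f_i,f_j)+\omega'_j(f_i,f_j)+d(f^*\sigma''_j)(e_i,e_j)\big).$$
Insert \eqref{eq:df} for $f_j$ and use $\omega'_{d\phi_\alpha}=d_\alpha$. The first two terms become
$$\sum_j(\omega_j+\omega'_j)(f_i,f_j)\simeq h(V_*,f_i)+\nu^{-1}h(\tau(f),f_i).$$
Since $V_*$ is orthogonal to $df_0(TM)$, we have $h(V_*,f_i)\simeq\partial_i(f^*\ell)$. By \eqref{eq:zeta}, $\sum_jd(f^*\sigma''_j)(e_i,e_j)\simeq-\partial_i(f^*\ell)$. These two terms cancel.
\done

\claim{C}{For large $\Lambda$ and $\nu$, one can choose $\lambda\in\mathcal B$ such that the $1$-form of Claim~B is $L^2$-orthogonal to all conformal Killing fields.}
For $V_\Phi^\top$ the orthogonality follows from Lemma~\ref{l:stress}(i). By \eqref{eq:stressmap} it holds for $\tau(f)^\top$ if $|df|^2$ is orthogonal to $\mathcal D$.

By (a), the phases $\mu_\alpha\phi_\alpha\pm\mu_{\alpha'}\phi_{\alpha'}$ with $\alpha\ne\alpha'$ have no critical points. So \eqref{eq:df} shows that $|df|^2$ converges weakly to $|df_0|^2+\Lambda^2(1+\lambda)$, uniformly in $\lambda$. Constants are orthogonal to $\mathcal D$. Therefore the continuous map $\lambda\mapsto\lambda-\Lambda^{-2}\mathrm{pr}_{\mathcal D}|df|^2$ sends $\mathcal B$ into itself for large $\Lambda$ and $\nu$. Take a Brouwer fixed point.
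\done

The conformal Killing operator has injective symbol for $m\ge2$. By Claims~B and~C and Schauder theory, there is thus a trace-free symmetric tensor $S$ with
$$r\dv S=V_\Phi^\top-\nu^{-1}\tau(f)^\top,\qquad\|S\|_{C^{1,\eta}}\to0 .$$
Let $\beta_S$ be the form of Lemma~\ref{l:stress}(ii) for the left inverse $Z_\nu=(Z\Phi)^{-1}Z$ of $\Phi$. The factor $(Z\Phi)^{-1}$ is an endomorphism of $\Sigma$ which is bounded in $C^1$. Pull back this factor and $S$ by $\pi$, and multiply by a fixed cut-off function. This gives a normal form $\beta'$ on $P$ with $f^*\beta'=\beta_S$ and $\|\beta'\|_{C^1}\to0$.

For the metric $h'=h_s+k_\beta+k_{\beta'}$ we have $D\Phi=0$, and by Lemma~\ref{l:stress} the field $e=\nu^{-1}\tau(f)-V_\Phi$ is exactly normal. The bound \eqref{eq:cost} also holds for $h'-h$, so it controls the change of curvature. With $|df|\le C\Lambda$, \eqref{eq:df} and (c) we obtain
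$$\|e\|_\infty\le C\ep\Lambda+C'+o(1).$$
By (a), (b) and \eqref{eq:df}, the singular values of $\Lambda^{-1}df\oplus\Phi$ lie in $[1/C,C]$ for large $\Lambda$ and $\nu$. Lemma~\ref{l:normal} now gives a metric $h''$ with
$$\|h''-h\|_{C^2}\le C\ep+C'/\Lambda+o(1)$$
for which $D\Phi=0$ and $V_\Phi=\nu^{-1}\tau(f)$. Thus $(f,\sqrt{2\nu}\,\Phi)$ is a regular Dirac-harmonic map.

Finally, at any point choose a wave with $a_\alpha\ge1/C$. By \eqref{eq:df}, the functional $h(c_\alpha,p_\alpha\,\cdot)$ is $o(1)$ on each $f_j$. On $\nu^{-1}\tau(f)$ it equals $-\Lambda a_\alpha\mu_\alpha|d\phi_\alpha|^2+o(1)$. As $df$ is uniformly injective and $\tau(f)/\nu$ is bounded, $\tau(f)$ is nowhere tangent for large $\nu$.
\end{proof}

\section{Stability}\label{sec.stab}

Let $\cE=(\frac12V_\Phi-\tau(f),D\Phi)$ be the $L^2$-gradient of $L$, and fix $q>m$. At a Dirac-harmonic map, the linearization $\cJ$ of $\cE$ acts on pairs $u=(v,\Psi)$. It is formally self-adjoint. It is also Fredholm of index $0$ from $W^{2,q}\times W^{1,q}$ to $L^q\times L^q$, being a compact perturbation of the sum of a Laplacian and a Dirac operator.

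Let $X$ be a conformal Killing field with flow $\varphi_t$, and write $\varphi_t^*g=e^{2w_t}g$. Let $u_X$ be the derivative at $t=0$ of the family
\begin{equation}\label{eq:flow}
\big(f\circ\varphi_t,\ e^{(m-1)w_t/2}\varphi_t^*\Phi\big).
\end{equation}
By conformal covariance \cite{LM}, this family preserves the Dirac equation and the spinor part of $L$. Along it, the tensor $\sum f_j\otimes\theta_j$ is pulled back and multiplied by $e^{mw_t}$. The field $\tau(f)^\perp$ is pulled back and multiplied by $e^{2w_t}$.

An \emph{infinitesimal symmetry} is a field $u_X+(0,\Phi U)$ with $U\in\fg$ and $(m-2)\dv X=0$. For such $X$ the flow also preserves the Dirichlet energy. Together with Lemma~\ref{l:sym}(iii), this shows that for every pair and every target metric
\begin{equation}\label{eq:noether}
\big(\cE(f,\Phi),\,u_X+(0,\Phi U)\big)_{L^2}=0 .
\end{equation}

\begin{proposition}\label{p:nondeg}
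Let $(f,\Phi)$ be a regular Dirac-harmonic map for $h$ such that $\tau(f)^\perp$ has no zero. There are metrics arbitrarily $C^\infty$-close to $h$ for which $(f,\Phi)$ is still Dirac-harmonic and $\ker\cJ$ consists of infinitesimal symmetries.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the space of tensors $k$ which vanish to first order along $f(M)$ and do not change $V_\Phi$. Adding $k\in\mathcal P$ to the metric keeps $(f,\Phi)$ a solution. It changes $\cJ$ by an operator $\dot\cJ_k$ which is linear in $k$.

In a given small open neighbourhood of $0$ in $\mathcal P$, choose an element which minimizes $\dim\ker\cJ$, and add it to $h$. For $k\in\mathcal P$ and small $t$, the kernels of $\cJ+t\dot\cJ_k$ then have constant dimension. So every $u\in\ker\cJ$ extends to a smooth family $u_t$ in these kernels, and
\begin{equation}\label{eq:first}
\dot\cJ_ku+\cJ\dot u=0 .
\end{equation}

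\claim{A}{The map component $v$ of every $u\in\ker\cJ$ is tangent to $f(M)$.}
Take $k=\frac16\varrho^3\tilde B$, where $\varrho$ is a function which vanishes on $f(M)$ and has gradient $w$ there. Along a variation with derivative $u$ we have $\nabla^2k=t\,h(w,v)\,w\otimes w\otimes B+O(t^2)$, while $k$ and $\nabla k$ are $O(t^2)$. The computation leading to \eqref{eq:dV} gives
$$(\dot\cJ_ku,u)_{L^2}=-\frac12\int_Mh(w,v)^2\,h(w,\Theta(B))\,dv^M .$$
By \eqref{eq:first} this vanishes. If $v^\perp(x)\ne0$, we could choose $w$ and $B$ such that both factors are non-zero at $x$, with $B$ supported near $x$. This is a contradiction.
\done

Write $u=(df(X),\Psi)$, and realize $u$ by a variation $(f\circ\varphi_t,\Phi_t)$, where $\varphi_t$ is the flow of $X$. The derivative of $\Theta$ at a fixed point of $f(M)$ is
$$\dot\Theta(B)=\sum_j\Big((\dot\Phi\gamma_j\Phi^*+\Phi\gamma_j\dot\Phi^*)Bf_j+\theta_jB\,df(\nabla_jX)\Big),\qquad\dot\Phi=\Psi-\nabla_X\Phi .$$

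\claim{B}{There is a function $\mu$ such that $\dot\Theta(B)^\perp=\mu\,\Theta(B)^\perp$ for all $B$.}
Let $\mathcal T$ be the space of fields with tangent map component which solve the linearized Dirac equation and the tangential part of the linearized map equation. By ellipticity it has finite dimension. Elements of $\mathcal P$ do not affect these equations. Claim~A also applies to $\cJ+t\dot\cJ_k$, so $u_t\in\mathcal T$ for small $t$. By \eqref{eq:first}, $\dot\cJ_ku$ lies in the finite-dimensional space $\cJ(\mathcal T)$ for all $k\in\mathcal P$.

If $A\Theta(B)=0$, then $k_{A,B}\in\mathcal P$, and \eqref{eq:dV} gives $\dot\cJ_{k_{A,B}}u=(-\frac12A\dot\Theta(B),0)$. We may multiply $A$ by an arbitrary function, so $A\dot\Theta(B)=0$. Hence $\dot\Theta(B)^\perp$ is a multiple of $\Theta(B)^\perp$ wherever the latter is non-zero. The linear map $B\mapsto\Theta(B)^\perp$ has rank $r\ge2$, so the factor does not depend on $B$.
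\done

Apply Claim~B to endomorphisms with $Bf_j=\delta_{jk}b$, where $b$ is normal. Writing $\Phi_\perp$ and $\dot\Phi_\perp$ for the normal parts, we get
$$\dot\Phi_\perp\gamma_k\Phi_\perp^*+\Phi_\perp\gamma_k\dot\Phi_\perp^*+\sum_jg(\nabla_jX,e_k)\,\Phi_\perp\gamma_j\Phi_\perp^*=\mu\,\Phi_\perp\gamma_k\Phi_\perp^* .$$
Since $\Phi_\perp$ is injective, it follows that $\dot\Phi_\perp=\Phi_\perp U'$ for some $U'$, and that
\begin{equation}\label{eq:U}
U'\gamma_k+\gamma_kU'^*+\sum_jg(\nabla_jX,e_k)\gamma_j=\mu\gamma_k .
\end{equation}
Multiplying by $\gamma_k^{-1}$ and taking the trace gives $2\tr U'+r\,g(\nabla_kX,e_k)=r\mu$ for every unit vector $e_k$. Thus $X$ is a conformal Killing field.

Now $u-u_X=(0,\Psi_1)$ with $D\Psi_1=0$. The field $u_X$ satisfies the conclusion of Claim~B, and hence so does $(0,\Psi_1)$, with some function $\mu_1$. By \eqref{eq:U} with $X=0$,
$$\Psi_1=\Phi\,(\tfrac12\mu_1+U)+\Psi',$$
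where $U$ is admissible and $\Psi'$ is tangent. For $B=v'\otimes v'$ with $v'$ tangent, Claim~B reduces to $\Phi_\perp(v'^\top\cdot\Psi'^*v')=0$. Therefore $\Psi'=0$.

The variation of $\theta_j$ in the direction $\Psi_1$ is now $\mu_1\theta_j$. It is divergence-free by polarization of Lemma~\ref{l:stress}(i). This gives $\sum_j(\partial_j\mu_1)\theta_j=0$, so $\mu_1$ is constant. Then $U\in\fg$ by Lemma~\ref{l:sym}(ii).

Finally, by the scaling rules for \eqref{eq:flow}, the normal part of the map component of $\cJ u=0$ reads
$$\Big(\frac{m-2}m\dv X+\mu_1\Big)\tau(f)^\perp=0 .$$
The bracket therefore vanishes identically. Integrating it over $M$ gives $\mu_1=0$, and then $(m-2)\dv X=0$. So $u$ is an infinitesimal symmetry.
\end{proof}

\begin{proposition}\label{p:open}
Let $(f,\Phi)$ be a Dirac-harmonic map for a smooth metric $h$, and assume that $\ker\cJ$ consists of infinitesimal symmetries. Then, for every neighbourhood of $(f,\Phi)$ in $W^{2,q}\times W^{1,q}$, all metrics $h'\in\mathcal R^2(N)$ sufficiently close to $h$ admit a Dirac-harmonic map in that neighbourhood.
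\end{proposition}

\begin{proof}
Use the exponential map and the parallel transport of $h$ to parametrize nearby pairs by $u$, and to view $\cE_{h'}(u)$ as an element of a fixed space $L^q\times L^q$. Let $\mathcal X$ be the $L^2$-orthogonal complement of $\ker\cJ$ in $W^{2,q}\times W^{1,q}$. The map $\mathcal F(u,w)=\cE_h(u)-w$ on $\mathcal X\times\ker\cJ$ is a local diffeomorphism at $0$.

The difference $\cE_h-\cE_{h'}$ involves only the map, its first derivative and the spinor itself. It is therefore continuous and compact on a small closed ball, and it is uniformly small there if $h'$ is $C^2$-close to $h$. Schauder's fixed point theorem, applied to $(u,w)\mapsto\mathcal F^{-1}(\cE_h(u)-\cE_{h'}(u))$, gives a small $(u,w)$ with $\cE_{h'}(u)=w$.

Represent $w$ by a pair $(X,U)$ depending linearly on $w$. Let $w'$ be the infinitesimal symmetry with the same $(X,U)$ at the pair given by $u$. Then $\|w'-w\|_{L^2}\le\frac14\|w\|_{L^2}$ if the ball is small. Identity \eqref{eq:noether} extends by approximation to the present regularity. It says that $w$ and $w'$ are orthogonal for the scalar product defined by $h'$, which is close to the one defined by $h$. Hence $w=0$.
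\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $n_0(m)$ satisfy the bounds of Propositions~\ref{p:tang} and~\ref{p:full}, and the one needed in Section~\ref{sec.examples}. Smooth metrics are dense in $\mathcal R^2(N)$. Given a smooth metric, apply Propositions~\ref{p:tang}, \ref{p:full} and~\ref{p:nondeg} in turn. This gives an arbitrarily $C^2$-close metric with a coupled solution to which Proposition~\ref{p:open} applies, and whose map is an embedding in $\cU$. Being coupled, being an embedding and lying in $\cU$ are open conditions in $W^{2,q}$. So the metrics with the required property contain an open and dense set.
\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Smooth perturbations of space forms}
We use two embedding theorems. Every closed Riemannian $m$-manifold embeds isometrically in $\R^d$, with $d$ depending only on $m$ \cite{N2}. Every unitary connection on a Hermitian bundle over an $m$-manifold is induced by an isometric embedding into a trivial bundle, whose rank depends only on $m$ and on the rank of the given bundle \cite{NR}. We require $n_0(m)-4d$ to be at least the real rank of this trivial bundle for $\Sigma$.

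\begin{proof}[Proof of Theorem~\ref{t:smooth}]
It suffices to produce one coupled solution from a given $(M,g)$ inside a given ball of $N$, by a $C^\infty$-small perturbation supported in that ball. Indeed, we can then use countably many disjoint balls and perturbations whose sum converges in $C^\infty$.

In the given ball choose a small totally geodesic disc $P$ of dimension $4d$. Its normal bundle is flat, and we use Fermi coordinates $z\in\R^{n-4d}$ in a parallel normal frame. A small geodesic sphere of $P$ is round, so it contains a flat product $T^d\times T^d$ of circles of equal length.

Let $\phi=(\phi_\alpha):M\to\R^d$ be an isometric embedding. For a fixed small $\delta$, the map $(x,\vartheta)\mapsto(e^{i\delta\phi(x)},e^{i\vartheta})$ embeds $M\times T^d$ into this torus. The map $f=(e^{i\delta\phi},e^{i\nu\phi})$ is a homothetic embedding, so $\tau(f)$ is normal. It has no zero, because the geodesic sphere is strictly convex.

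Choose an isometric embedding $Q:\Sigma\to M\times\R^{n-4d}$ with $Q^*\nabla Q=0$, where the trivial bundle carries the trivial connection. Put $b=Q(\nabla Q)^*-(\nabla Q)Q^*$. Then $\nabla Q+bQ=0$ and $Q^*bQ=0$. On $M\times T^d$ consider the form
$$\beta=\nu^{-1}\sum_\alpha b(\grad\phi_\alpha)\,d\vartheta_\alpha ,$$
which satisfies $f^*\beta=b$. Extend it to $P$ by pulling back along a fixed tubular projection and cutting off. Put
$$k=\chi(|z|)\sum_{a,a'}z_a\,\big(\beta_{aa'}\otimes dz_{a'}+dz_{a'}\otimes\beta_{aa'}\big),$$
where $\beta_{aa'}=h_0(\beta\,\partial_{z_a},\partial_{z_{a'}})$. This tensor tends to $0$ in $C^\infty$ as $\nu\to\infty$. By \eqref{eq:koszul}, the normal connection of $P$ for $h_0+k$ is $d+\beta$. The reflection $z\mapsto-z$ remains an isometry, so $P$ remains totally geodesic. Therefore $Q$ is a parallel spinor along $f$, and $(f,Q)$ is regular.

We claim that $V_Q=0$. By the reflection symmetry, $V_Q$ is tangent to $P$. For $Y\in TP$ we have $h(V_Q,Y)=\sum_j\la F^\beta(Y,f_j),\theta_j\ra$, where $F^\beta$ is the curvature of $d+\beta$. This vanishes if $Y$ is tangent to the fibres of the tubular projection. It vanishes for $Y\in df(TM)$ by Lemma~\ref{l:stress}(i). For $Y=\partial_{\vartheta_\alpha}$, the invariance of $\beta$ gives $F^\beta(Y,\cdot)=-\nabla(\beta(Y))$. The sum is then the divergence of the vector field with components $-\la\beta(Y),\theta_j\ra$, and these vanish because $Q^*bQ=0$. The three kinds of vectors span $TP$, which proves the claim.

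Let $k'$ be the tensor of Lemma~\ref{l:normal} for $e=\tau(f)$. For the metric $h_0+k+t^{-1}k'$ we get $V_Q=t^{-1}\tau(f)$. So $(f,\sqrt{2t}\,Q)$ is a coupled Dirac-harmonic map. Choose first $\nu$ and then $t$ large.
\end{proof}

\subsection{Negatively curved targets}
Let $N$ be a closed hyperbolic manifold of dimension at least $n_0(m)$. All metrics which are $C^2$-close to the hyperbolic one have negative curvature.

\begin{example}
Let $M$ be the round sphere $S^m$. Harmonic maps from $M$ to a negatively curved manifold are constant, and $M$ has no non-zero harmonic spinors. So the only uncoupled solutions are the constant maps with $\Phi=0$. Nevertheless, Theorem~\ref{t:smooth} gives smooth metrics on $N$ with curvature arbitrarily close to $-1$ which admit infinitely many coupled solutions.
\end{example}

\begin{example}
Let $M$ be a closed Riemann surface of genus at least $2$ with any spin structure. Consider a homotopy class of maps to $N$ whose image in $\pi_1(N)$ is not cyclic. For each smooth negatively curved metric, this class contains exactly one harmonic map \cite{ES,H}. By Corollary~\ref{c:main}, for every $k$ there is a $C^2$-open and $C^2$-dense set of such metrics for which the class also contains $k$ maps underlying coupled Dirac-harmonic maps.
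\end{example}

Some assumption on the target metric is necessary in Theorem~\ref{t:main}. If it is flat, then $V_\Phi=0$, and every solution is uncoupled.

\appendix

\section{Extension of a normal derivative}\label{app}

We prove the standard extension estimate used in Lemma~\ref{l:conn}. Let $u$ be a section of $T^*N\otimes S^2T^*N$ over $P$, supported in $P_0$, which vanishes when its first argument is tangent to $P$. We need a smooth $k$ with $k=0$ and $\nabla k=u$ on $P$, and with
$$\|k\|_{C^2}\le c_n\|\nabla u\|_\infty+C_P\|u\|_\infty .$$

Cover $P_0$ by small charts $(x,z)$ in which $P=\{z=0\}$ and the reference metric is within a factor $2$ of the Euclidean one. We can arrange that no point lies in more than $10^n$ of the charts. Splitting $u$ by a partition of unity only adds terms bounded by $C_P\|u\|_\infty$. So we may work in one chart, with $u=\sum_adz_a\otimes u_a(x)$.

Let $\varrho$ be a compactly supported smooth function of integral $1$, and put
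$$k=\sum_ak_a,\qquad k_a(x,z)=z_a\int u_a(x+z_a\xi)\,\varrho(\xi)\,d\xi .$$
This is smooth, and $k=0$, $\partial_{z_a}k=u_a$ on $P$. Integration by parts gives
\begin{align*}
\partial_{x_i}k_a&=-\int u_a(x+z_a\xi)\,\partial_i\varrho(\xi)\,d\xi,\\
\partial_{z_a}k_a&=\int u_a(x+z_a\xi)\,\big(\varrho-\dv(\xi\varrho)\big)(\xi)\,d\xi .
\end{align*}
Hence the first derivatives of $k$ are bounded by $c_n\|u\|_\infty$, and the second derivatives by $c_n\|\partial u\|_\infty$. Finally multiply $k$ by a cut-off function equal to $1$ near the support of $u$. This step, and the passage to covariant derivatives, again add only terms bounded by $C_P\|u\|_\infty$.

\end{document}
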